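# A short proof of the limit theorem for concave random assignment on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Goldman–Trevisan limit theorem for random assignment on the line with cost $|x-y|^\alpha$, $\alpha\in(0,1)\setminus\{1/2\}$. For $\alpha<1/2$ we write the optimal cost exactly as an integral of its own additivity defects and apply dominated convergence. This also gives a formula for the limiting constant and the optimal moment condition for complete convergence. For $\alpha>1/2$ we use one second-moment estimate and the finite-dimensional central limit theorem.

## 1. Introduction

Let $X_1,Y_1,X_2,Y_2,\dots$ be independent real random variables with common law $\mu$. Let $F$ be the distribution function of $\mu$, and let $f$ be the density of its absolutely continuous part. For $0<\alpha<1$ put
$$M_n=\min_{\sigma\in\mathcal S_n}\sum_{i=1}^n|X_i-Y_{\sigma(i)}|^\alpha .$$

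If $\mu$ has bounded support, fix $a<b$ with $F(a)=0$ and $F(b)=1$. Let $\mathcal H$ be the set of functions $\varphi$ on $[a,b]$ with $\varphi(a)=0$ and $|\varphi(x)-\varphi(y)|\le|x-y|^\alpha$. For $g$ with $g(a)=g(b)$, set
$$W(g)=\sup_{\varphi\in\mathcal H}\int_a^b\varphi\,dg ,$$
where the integral is the limit of Riemann–Stieltjes sums. This is the Kantorovich–Young norm $\|g\|_{\mathsf W_\alpha}$ of [GT].

**Theorem.**

**(A)** *Let $1/2<\alpha<1$, let $\mu$ have bounded support, and let $B$ be a standard Brownian bridge. Then $n^{-1/2}M_n\to W(\sqrt2\,B\circ F)$ in law, and the expectations converge.*

**(B)** *Let $0<\alpha<1/2$. There is a constant $c_\alpha\in(0,\infty)$, given by (7) below, with the following properties.*

1. *If $\mathbb E|X_1|^\beta<\infty$ for some $\beta>\alpha/(1-\alpha)$, then*
$$n^{\alpha-1}\,\mathbb EM_n\longrightarrow \Lambda:=c_\alpha\int_{\mathbb R}f^{1-\alpha}\,dx<\infty .$$
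2. *If $\mathbb E|X_1|^{2\alpha/(1-\alpha)}<\infty$, then $n^{\alpha-1}M_n\to\Lambda$ in $L^1$ and completely. That is, $\sum_n\mathbb P(|n^{\alpha-1}M_n-\Lambda|>\varepsilon)<\infty$ for every $\varepsilon>0$.*

### Previous results

For $\alpha<1/2$, Barthe and Bordenave [BB] assumed a moment of order $\beta>4\alpha/(1-2\alpha)$. They bounded the upper and lower limits of $n^{\alpha-1}M_n$ by two possibly different multiples of $\int f^{1-\alpha}$. The upper constant comes from subadditivity, following [BM], and the lower one from an auxiliary boundary functional.

Goldman and Trevisan [GT, Theorem 1.1] proved (B) under the same moment assumption, by showing that the two constants agree and then invoking the theory of [BB]. I know of no other proof for general $\mu$. Recent work comparing such constants, for example [HW], concerns exponents at least $1$.

Part (A) is proved in [GT] from Young's inequality and the Huang–Dudley $q$-variation version of the Komlós–Major–Tusnády coupling. Limit laws of this kind can also be obtained from Donsker-class theory and the functional delta method [HKSM].

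### What is new

The proof of (B) rests on two deterministic facts. Cutting a configuration in two changes the optimal cost very little, *in either direction* (Lemma 1). The total cost is exactly an integral of these changes over all positions and scales (Lemma 2).

One application of dominated convergence then treats all laws at once, including those with singular parts or unbounded support. There is no boundary functional, subadditive limit theorem, de-Poissonization, or approximation of $\mu$. The proof of (A) uses no coupling, $q$-variation estimate, or Donsker theorem.

Formula (7) and the weaker moment assumptions in (B) come as by-products. The assumption in (B2) is also necessary, as shown at the end of Section 4. The case $\alpha=1/2$ and the travelling salesperson variant in [GT] are not considered here.

Besides basic probability, we use four textbook facts.

- *Doob's inequality:* a simple random walk satisfies $\mathbb E\max_{k\le N}|S_k|\le2\sqrt N$.
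- *Lebesgue's theorem:* $F'=f$ almost everywhere.
- *The Hardy–Littlewood inequality:* for a finite measure $\nu$ on $\mathbb R$, the set $\{x:\sup_{h>0}\nu[x-h,x+h]/h>s\}$ has Lebesgue measure at most $C\nu(\mathbb R)/s$.
- *Assignment duality* for the metric $|x-y|^\alpha$, used only in (A): $M_n=\sup_{\varphi\in\mathcal H}\sum_i(\varphi(X_i)-\varphi(Y_i))$.

Throughout, $C$ denotes constants depending only on $\alpha$.

## 2. Two deterministic lemmas

Let $P$ be a finite family of red and blue points on the line. A *matching* is a set of disjoint red–blue pairs, called edges. An edge of length $\ell$ costs $\ell^\alpha$. A matching is *maximal* if all unmatched points have the same colour.

Let $m(P)$ be the least cost of a maximal matching. Define the discrepancy
$$D(P)=\max_{J\text{ interval}}\big|\#\{\text{red points of }P\text{ in }J\}-\#\{\text{blue points of }P\text{ in }J\}\big| .$$

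**Lemma 1.** *Suppose that $P$ lies to the left of $Q$, and that $P\cup Q$ consists of distinct points and has diameter at most $d$. Then*
$$|m(P\cup Q)-m(P)-m(Q)|\le C\,d^\alpha\min\{D(P),D(Q)\}.$$

The upper bound on $m(P\cup Q)$ is standard [BM, BB]. For the lower bound we reprove the no-crossing rule and a weak form of the "rule of three" of McCann [M]. The no-crossing rule is also combined with discrepancy in [GT], to count boundary points.

*Proof.* By scaling and reflection, assume that $d=1$ and that the minimum is $D:=D(P)$.

Take optimal matchings of $P$ and of $Q$, and add edges until their union is maximal. Each new edge uses one of the at most $D$ unmatched points of $P$. Hence $m(P\cup Q)\le m(P)+m(Q)+D$.

For the other direction, fix an optimal matching of $P\cup Q$. Say that a point is *under* an edge if it lies strictly between its endpoints.

*Step 1: a point under an edge is matched to another point under that edge.* An unmatched point under an edge could replace the endpoint of its own colour, which would lower the cost. It remains to exclude two edges $\{p,r\},\{q,s\}$ with $p<q<r<s$. If $p,q$ have different colours, then $\{p,q\},\{r,s\}$ is cheaper. If they have the same colour, then $\{p,s\},\{q,r\}$ is cheaper by strict concavity, since the two new lengths have the same sum as the old ones and are further apart.

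*Step 2: the edges joining $P$ to $Q$ cost at most $CD$ in total.* By Step 1 these edges are nested. Write them as $\{p_i,q_i\}$, with
$$p_k<\dots<p_1<q_1<\dots<q_k,\qquad \ell_i=q_i-p_i\le1 .$$
Again by Step 1, the points strictly between $p_{i+1}$ and $p_i$ are matched among themselves, so half of them are red. Therefore
$$\text{among }p_i,p_{i+1},\dots,p_j\text{, the numbers of red and blue points differ by at most }D. \tag{1}$$

If $i<j$ and $p_i,p_j$ have different colours, comparison with the edges $\{p_i,p_j\},\{q_i,q_j\}$ gives
$$2\ell_i^\alpha\le\ell_i^\alpha+\ell_j^\alpha\le(p_i-p_j)^\alpha+(q_j-q_i)^\alpha\le2(\ell_j-\ell_i)^\alpha ,$$
so $\ell_j\ge2\ell_i$. By (1), both colours occur among any $D+1$ consecutive $p_i$. Thus $\ell_{i+D}\ge2\ell_i$ whenever $i+D\le k$, and
$$T:=\sum_{i=1}^k\ell_i^\alpha\le\frac{D}{1-2^{-\alpha}} .$$

*Step 3: rematching.* Delete these $k$ edges. Pair off points $p_i$ of opposite colours for as long as possible. This costs at most $T$, because $p_i-p_j\le\ell_j$ for $i<j$. By (1), at most $D$ of the $p_i$ remain.

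Now add edges until the matching of $P$ is maximal. The originally unmatched points all have one colour, so each added edge uses a remaining $p_i$. This costs at most $D$.

The same procedure works in $Q$, since $q_i$ and $p_i$ have opposite colours. Altogether,
$$m(P)+m(Q)\le m(P\cup Q)-T+2(T+D)\le m(P\cup Q)+CD.\qquad\square$$

Colour $X_1,\dots,X_n$ red and $Y_1,\dots,Y_n$ blue. Write $m(u,v]$ for the cost $m$ of the points lying in $(u,v]$. The *additivity defect* at position $x$ and scale $h$ is
$$\Delta(x,h)=m(x-h,x+h]-m(x-h,x]-m(x,x+h].$$

**Lemma 2.** *For any positions of the $2n$ points,*
$$M_n=\frac1{2\log2}\int_0^\infty\!\!\int_{\mathbb R}\Delta(x,h)\,dx\,\frac{dh}{h^2}, \tag{2}$$
*where the outer integral may be read as an improper integral.*

*Proof.* This is Frullani's integral. Let $A(h)=h^{-1}\int_{\mathbb R}m(x,x+h]\,dx$. Since $m(x,x+h]$ is at most $h^\alpha$ times the number of points in the window, $A(h)\le2nh^\alpha\to0$ as $h\to0$.

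Let $d$ be the diameter of the configuration, and let $h>d$. The window contains all the points for a set of $x$ of measure $h-d$. It contains some but not all of them for a set of measure at most $2d$, and then its cost is at most $nd^\alpha$. Hence $A(h)\to M_n$ as $h\to\infty$.

Finally, $\int\Delta(x,h)\,dx=2h\,(A(2h)-A(h))$, and as $r\to0$ and $R\to\infty$,
$$\int_r^R\big(A(2h)-A(h)\big)\frac{dh}h=\int_R^{2R}A(h)\frac{dh}h-\int_r^{2r}A(h)\frac{dh}h\longrightarrow M_n\log2 .\qquad\square$$

## 3. Proof of (B1)

Put $g_n(x,t)=(t/n)^{-\alpha}\,\mathbb E\Delta(x,t/n)$. Taking expectations in (2) and substituting $h=t/n$ gives
$$n^{\alpha-1}\,\mathbb EM_n=\frac1{2\log2}\int_{\mathbb R}\int_0^\infty g_n(x,t)\,t^{\alpha-2}\,dt\,dx . \tag{3}$$
We apply dominated convergence to (3). The integrable bound found below also justifies the use of Fubini's theorem in deriving it.

### The bound

Let $\omega(\lambda)=\min\{\lambda,\sqrt\lambda\}$ and
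$$f^*(x)=\sup_{h>0}\frac{\min\{\mu(x-h,x],\ \mu(x,x+h]\}}{h}.$$
We claim that
$$|g_n(x,t)|\le(t/n)^{-\alpha}\,\mathbb E|\Delta(x,t/n)|\le C\,\omega\big(tf^*(x)\big). \tag{4}$$

Exchange the colours of $X_i$ and $Y_i$ with probability $1/2$, independently for each $i$. This preserves the law of the coloured configuration. Let $\mathbb E'$ denote the average over these exchanges, with the positions fixed. Let $I$ be either $(x-h,x]$ or $(x,x+h]$, and let $N$ be the number of points in $I$.

Suppose first that all positions are distinct. Read from left to right, the colours of the $X_i$ in $I$ are the steps of a simple random walk of length at most $N$. The same holds for the $Y_i$. The discrepancy in $I$ is at most the sum of the ranges of these two walks, so its $\mathbb E'$-mean is at most $8\sqrt N$ by Doob's inequality. Lemma 1 gives
$$\mathbb E'|\Delta(x,h)|\le Ch^\alpha\sqrt N .$$
This inequality extends to coinciding positions by continuity of the costs: move the points slightly within their half-windows.

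Since $N$ is an integer, $\sqrt N\le N$. Together with Jensen's inequality, this gives $\mathbb E\sqrt N\le\omega(\mathbb EN)=\omega(2n\mu(I))$. Choosing the half-window of smaller mass proves (4).

### The bound is integrable

The integral $\int_0^\infty\omega(\lambda)\lambda^{\alpha-2}d\lambda$ is finite precisely because $0<\alpha<1/2$. Hence
$$\int_0^\infty\omega\big(tf^*(x)\big)\,t^{\alpha-2}\,dt=C f^*(x)^{1-\alpha},$$
and we must show that $(f^*)^{1-\alpha}$ is integrable.

Let $r\ge0$ and $\tau(r)=\mathbb P(|X_1|\ge r)$. If $|x|\ge r$, one of the two intervals in the definition of $f^*(x)$ lies in $\{|y|\ge r\}$. The Hardy–Littlewood inequality for the restriction of $\mu$ to this set gives
$$|\{x:|x|\ge r,\ f^*(x)>s\}|\le C\tau(r)/s .$$
So for every bounded Borel set $E\subset\{|x|\ge r\}$,
$$\int_E(f^*)^{1-\alpha}\,dx\le\int_0^\infty s^{-\alpha}\min\Big\{|E|,\frac{C\tau(r)}s\Big\}\,ds\le C|E|^\alpha\,\tau(r)^{1-\alpha}. \tag{5}$$
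Apply (5) to $(-1,1)$ with $r=0$, and to $\{2^k\le|x|<2^{k+1}\}$ with $r=2^k$, $k\ge0$. The $k$-th bound is $O(2^{k(\alpha-\beta(1-\alpha))})$. This is summable because $\beta>\alpha/(1-\alpha)$.

### The pointwise limit

Let $\delta(\lambda)$ be the mean of $\Delta(0,1)$ when the red and blue points are independent Poisson processes of intensity $\lambda$ on $(-1,1]$. In particular $\delta(0)=0$. We claim that, whenever $F'(x)=f(x)$,
$$g_n(x,t)\longrightarrow\delta\big(tf(x)\big)\qquad\text{for every }t>0. \tag{6}$$

Put $h=t/n$ and rescale the window $(x-h,x+h]$ to $(-1,1]$. Then $g_n(x,t)$ is the mean of $\Delta(0,1)$ for the rescaled points. The numbers $K,L$ of red and blue points in the window are independent binomial variables with mean $n\mu(x-h,x+h]\to2tf(x)$. So they converge in law to independent Poisson variables, and they are bounded in $L^2$. Also $|\Delta(0,1)|\le K+L$. This proves (6) if $f(x)=0$.

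If $f(x)>0$, then given $K$ and $L$ the rescaled points are i.i.d. with distribution function
$$u\longmapsto\frac{F(x+uh)-F(x-h)}{F(x+h)-F(x-h)}\longrightarrow\frac{u+1}2,\qquad -1\le u\le 1 .$$
For fixed $K$ and $L$, the defect $\Delta(0,1)$ is a bounded function of the positions in $(-1,1]$, continuous wherever no point is at $0$. Its conditional mean therefore converges to the one for uniform points. Summing over the values of $K$ and $L$, with the uniformly integrable bound $K+L$, gives (6).

### Conclusion

By dominated convergence in (3) and the substitution $\lambda=tf(x)$,
$$n^{\alpha-1}\,\mathbb EM_n\longrightarrow c_\alpha\int_{\mathbb R} f^{1-\alpha}\,dx,\qquad c_\alpha=\frac1{2\log2}\int_0^\infty\delta(\lambda)\,\lambda^{\alpha-2}\,d\lambda , \tag{7}$$
and the limit is finite.

For $\mu$ uniform on $[0,1]$ the limit equals $c_\alpha$, so $c_\alpha$ is finite. In that case each $X_i$ has, with probability at least $1/2$, no $Y_j$ within distance $1/(4n)$. Thus $\mathbb EM_n\ge\frac n2(4n)^{-\alpha}$, and $c_\alpha>0$. $\square$

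## 4. Proof of (B2)

Part (B1) applies, so for complete convergence it suffices to show that $\mathbb P(|M_n-\mathbb EM_n|>\varepsilon n^{1-\alpha})$ is summable. We use the standard martingale method, with a truncation in the style of Fuk and Nagaev.

List the points as $Z_1,\dots,Z_{2n}$ and reveal them one at a time. This writes $M_n-\mathbb EM_n=\sum_{i=1}^{2n}d_i$ as a sum of martingale differences. Moving one point from $z$ to $z'$ changes $M_n$ by at most $|z-z'|^\alpha\le|z|^\alpha+|z'|^\alpha$. Hence
$$|d_i|\le\xi_i:=|Z_i|^\alpha+\mathbb E|Z_1|^\alpha .$$
The $\xi_i$ are i.i.d. with $\mathbb E\xi_1^{2/(1-\alpha)}<\infty$. In particular $v:=\mathbb E\xi_1^2<\infty$.

Fix $\kappa>1/(1-2\alpha)$ and set
$$y=\varepsilon n^{1-\alpha}/\kappa,\qquad s=\log(y^2/n),\qquad u_i=s\min\{d_i/y,1\}.$$
For large $n$ we have $s>0$, and $e^u\le1+u+u^2e^s/s^2$ for all $u\le s$. Given the past, $u_i$ has mean at most $0$ and second moment at most $s^2v/y^2$. So the conditional mean of $e^{u_i}$ is at most $1+v/n$, and $\mathbb E\exp(\sum_iu_i)\le e^{2v}$.

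If all $\xi_i\le y$, then $\sum_iu_i=s(M_n-\mathbb EM_n)/y$. Markov's inequality therefore gives
$$\mathbb P\big(M_n-\mathbb EM_n>\varepsilon n^{1-\alpha}\big)\le2n\,\mathbb P(\xi_1>y)+e^{2v}(n/y^2)^\kappa .$$
The first term is summable in $n$ because $\mathbb E\xi_1^{2/(1-\alpha)}<\infty$. The second is summable because $\kappa(1-2\alpha)>1$. The same argument with $-d_i$ bounds the lower tail.

This proves complete convergence. Since $M_n\ge0$ and the means converge, convergence in $L^1$ follows from Scheffé's lemma. $\square$

**Remark (the moment condition is necessary).** Suppose that $n^{\alpha-1}M_n$ converges completely to a finite constant. The variables $\eta_i=|X_i|^\alpha-|Y_i|^\alpha$ are i.i.d. and symmetric, and $M_n\ge|\sum_{i\le n}\eta_i|$. Lévy's inequality gives
$$\tfrac12\min\{1,n\,\mathbb P(|\eta_1|>u)\}\le\mathbb P\big(\max_{i\le n}|\eta_i|>u\big)\le2\,\mathbb P(M_n>u).$$
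Hence $\sum_nn\,\mathbb P(|\eta_1|>Rn^{1-\alpha})<\infty$ for some $R$, that is, $\mathbb E|\eta_1|^{2/(1-\alpha)}<\infty$. Conditioning on $Y_1$ yields $\mathbb E|X_1|^{2\alpha/(1-\alpha)}<\infty$.

## 5. Proof of (A)

By an affine change of variable, assume $[a,b]=[0,1]$. Put
$$G_n(t)=n^{-1/2}\sum_{i=1}^n\big(\mathbf 1_{X_i\le t}-\mathbf 1_{Y_i\le t}\big),\qquad G=\sqrt2\,B\circ F .$$
These centred processes have the same covariance, and they vanish at $0$ and $1$. By duality, $n^{-1/2}M_n=W(G_n)$.

We use the classical dyadic refinement of Riemann sums. With $t_j=j2^{-k}$, define
$$R_k(\varphi,g)=\sum_{j=1}^{2^k}\varphi(t_{j-1})\big(g(t_j)-g(t_{j-1})\big),\qquad W_k(g)=\sup_{\varphi\in\mathcal H}R_k(\varphi,g).$$
In passing from $R_{k-1}$ to $R_k$, each evaluation point of $\varphi$ moves by at most $2^{-k}$. So for all $\varphi\in\mathcal H$,
$$|R_k(\varphi,g)-R_{k-1}(\varphi,g)|\le V_k(g):=2^{-k\alpha}\sum_{j=1}^{2^k}|g(t_j)-g(t_{j-1})| .$$

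Let $g$ be $G_n$ or $G$. Then $\mathbb E|g(t_j)-g(t_{j-1})|^2\le2\mu(t_{j-1},t_j]$, so Cauchy–Schwarz gives $\mathbb EV_k(g)^2\le2\cdot2^{k(1-2\alpha)}$. Since $\alpha>1/2$, almost surely the sums $R_k(\varphi,g)$ converge to $\int\varphi\,dg$ uniformly over $\mathcal H$, and
$$\|W(g)-W_k(g)\|_{L^2}\le\sum_{l>k}\|V_l(g)\|_{L^2}\le C\,2^{-k(\alpha-1/2)} . \tag{8}$$

For fixed $k$, $W_k(g)$ is a Lipschitz function of the $2^k$ increments of $g$, because $|\varphi|\le1$ for $\varphi\in\mathcal H$. The multivariate central limit theorem gives $W_k(G_n)\to W_k(G)$ in law. Since (8) is uniform in $n$, it follows that $W(G_n)\to W(G)$ in law.

Finally, $W_0=0$, so (8) with $k=0$ shows that $W(G_n)$ is bounded in $L^2$. Hence the expectations converge too. $\square$
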